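\documentclass[twocolumn,prb,amssymb,amsmath]{revtex4}

\begin{document}

\title{Interaction correction and metallic-like behavior of a
two-dimensional hole gas at arbitrary spin-orbit splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The interaction quantum correction to the conductivity of a
two-dimensional gas is derived for any relation between the temperature
$T$, the spin-orbit splitting $\Omega$ and the scattering rate $1/\tau$,
to all orders in the Fermi-liquid constant $F_0^\sigma$. For holes in
the diffusion regime it yields a necessary and sufficient condition for
weak antilocalization to produce a metallic-like temperature interval.
The condition requires $F_0^\sigma<-0.271$ and does not contain the spin
relaxation time. It fails for the parameters reported for asymmetric
GaAs/In$_x$Ga$_{1-x}$As/GaAs wells. The ballistic correction is
independent of $\Omega$ only in the first order in $F_0^\sigma$. At
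$1/\tau\ll T\ll\Omega$ it contains a metallic-like $T^{3/2}$ term, whose
coefficient is found in closed form. At $T\to0$ the triplet correction
saturates as $T^2$ for every nonzero $\Omega\tau$.
\end{abstract}

\maketitle

The conductivity $\sigma$ of many two-dimensional (2D) systems grows on
cooling. One source of this metallic-like behavior is the interaction
quantum correction. For a spin-degenerate spectrum it was calculated at
arbitrary $T\tau$ by Zala, Narozhny and Aleiner (ZNA).\cite{ZNA} Here
$\tau$ is the elastic scattering time, and $\hbar=k_B=1$. The correction
consists of an insulating-like singlet part and a triplet part, which is
metallic-like for $F_0^\sigma<0$.

Spin-orbit coupling supplies a second source, weak antilocalization
(WaL).\cite{Skv,Geller,GDK,GP} For holes with a splitting cubic in
momentum, the interference correction in the diffusion approximation
is\cite{HLN,Min07}
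\begin{eqnarray}
\frac{\delta\sigma^{\rm WaL}}{G_0}&=&-\frac12\ln\frac{\tau}{\tau_\phi}
+\ln\left(\frac{\tau}{\tau_\phi}+\frac{\tau}{\tau_s}\right)\nonumber\\
&&+\frac12\ln\left(\frac{\tau}{\tau_\phi}+\frac{2\tau}{\tau_s}\right),
\label{wal}
\end{eqnarray}
where $G_0=e^2/2\pi^2$, and $\tau_\phi$ and $\tau_s$ are the dephasing
and spin relaxation times. Minkov {\em et al.}\cite{Min07} described
$\sigma(T)$ of an asymmetric hole quantum well by adding
Eq.~(\ref{wal}), the ZNA correction and phonon scattering. They
attributed the metallic-like behavior at $0.4-1.5$~K to WaL. In their
sample, however, $1/\tau_s=0.45-1.6$~K, so a spin-degenerate theory of
the interaction correction does not apply in this interval.

The theory needed here is known only in part. Spin relaxation removes
the triplet logarithm at $T\tau_s\ll1$, and finite relaxation rates have
been considered in the diffusion
approximation.\cite{AA,ML,Geller,Min11} The ballistic part was argued to
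be unaffected by the splitting.\cite{Min07} A later
experiment\cite{Min11} found no suppression of the triplet channel at
$\Omega\tau\sim1$, and its authors called for a theory that includes the
splitting from the start. The ZNA kinetic equation has been extended to
Rashba systems for spin relaxation\cite{Li} and for the spin Hall
effect.\cite{DL} We know of no result for the charge conductivity at
general $T\tau$ and $\Omega\tau$.

In this paper we obtain that result, Eqs.~(\ref{main}), (\ref{J}) and
(\ref{M}). We then evaluate it in the diffusion regime, in the ballistic
regime, and at $T\to0$.

We consider carriers with Fermi velocity $v$, total density of states
$\nu$ and short-range disorder. Their spin-orbit energy is
$\boldsymbol\Omega({\bf n})\cdot\boldsymbol\sigma/2$, where
${\bf n}=(\cos\varphi,\sin\varphi)$ is the direction of motion and
$\boldsymbol\Omega(-{\bf n})=-\boldsymbol\Omega({\bf n})$. The general
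formula holds for any such field. In the applications we take
\begin{equation}
\boldsymbol\Omega=\Omega\,(-\sin\ell\varphi,\ \cos\ell\varphi,\ 0),
\label{rashba}
\end{equation}
with $\ell=3$ for holes and $\ell=1$ for electrons. The energies $T$,
$\Omega$ and $1/\tau$ are small compared with the Fermi energy $E_F$,
and their ratios are arbitrary. As in Ref.~\onlinecite{ZNA}, we work to
the first order in $1/E_F\tau$, describe the triplet interaction by one
constant $F_0^\sigma>-1$, and omit the Cooper channel. We write
\begin{equation}
\lambda=\frac{F_0^\sigma}{1+F_0^\sigma}<1 .
\end{equation}

We use the Keldysh method of ZNA. The interaction is decoupled by
classical and quantum fields $\phi_c$ and $\phi_q$, which are matrices
in spin. In an electric field ${\bf E}$ the quasiclassical Green
function obeys $\check g^2=1$ and the Eilenberger equation
\begin{eqnarray}
&&(\partial_t+v{\bf n}\cdot\nabla+ev\,{\bf n}\cdot{\bf E}\,
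\partial_\epsilon)\check g
+i\left[\tfrac12\boldsymbol\Omega\cdot\boldsymbol\sigma
+\check\phi,\check g\right]
=\frac{[\check g,\langle\check g\rangle]}{2\tau},\nonumber\\
&&\check g=\begin{pmatrix}g^R&2f\\ z&g^A\end{pmatrix},\qquad
\check\phi=\begin{pmatrix}\phi_c&\phi_q\\ \phi_q&\phi_c\end{pmatrix}.
\label{eil}
\end{eqnarray}
Angular brackets denote the average over ${\bf n}$, and products include
time convolution. The correlators of the spin components are
$\overline{\phi_c^a\phi_q^b}=\frac i2U^{ab}$ and
$\overline{\phi_q^a\phi_q^b}=0$, where $U$ is the retarded screened
interaction. Hence only the first order in $\phi_q$ is needed, and in
this order $g^R=1-fz$ and $g^A=-1+zf$.

The current is ${\bf j}=-\frac\pi2e\nu v\langle{\bf n}\,{\rm Tr}f\rangle$.
Here Tr comprises the spin trace, $\int d\epsilon/2\pi$, and the average
over the fields. We apply $\langle{\bf n}\,{\rm Tr}\ldots\rangle$ to the
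upper right element of Eq.~(\ref{eil}). The space and time derivatives
vanish, and the term with ${\bf E}$ gives the Drude current. The term
$\phi_q(g^A-g^R)=-2\phi_q+O(\phi_q^2)$ averages to zero. The commutators
with $\boldsymbol\Omega\cdot\boldsymbol\sigma$ and $\phi_c$ vanish under
the trace. The shift of $\epsilon$ needed for this is allowed, because
the part of $f$ linear in the fields has equal limits at
$\epsilon\to\pm\infty$. Only the nonlinear part of the collision term is
left, and it gives
\begin{equation}
\delta{\bf j}=\frac{\pi e\nu v}{4}\,\big\langle\!\big\langle
{\bf n}\,{\rm Tr}\,[(z-z')(ff'+f'f)]\big\rangle\!\big\rangle .
\label{dj}
\end{equation}
Primed quantities are taken at ${\bf n}'$, and both directions are
averaged.

The second-order part of $z$ is generated by $[\phi_c,z]$. It is
traceless in spin and drops out of Eq.~(\ref{dj}). We therefore need $z$
to the first order in $\phi_q$ and $f$ to the first order in $\phi_c$.
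The singlet and triplet components do not mix in this order.

Consider a triplet harmonic with frequency $\omega$ and wave vector
${\bf q}$. Put $s=-i\omega$, ${\bf k}=v{\bf q}$ and
${\bf u}=ev\tau{\bf E}$. The kinetic operator acts on a spin vector
$y({\bf n})$ as
\begin{equation}
Ly=(s+i{\bf k}\cdot{\bf n}+ih)\,y+\frac{y-\langle y\rangle}{\tau},
\quad hy=i\boldsymbol\Omega\times y .
\end{equation}
The $3\times3$ matrix $h({\bf n})$ is Hermitian. Without the fluctuating
fields $f=f^{(0)}=\tanh[(\epsilon-{\bf u}\cdot{\bf n})/2T]$. The
correction to it satisfies
$(L+\tau^{-1}{\bf u}\cdot{\bf n}\,\partial_\epsilon)\delta f
=-i[\phi_c,f^{(0)}]$. To the first order in ${\bf u}$,
\begin{eqnarray}
&&\delta f=i\,[d_-\mu-(\partial_\epsilon d_-)\,u_\alpha\chi_\alpha]\,
\phi_c,\nonumber\\
&&\mu=L^{-1}1,\qquad\chi_\alpha=L^{-1}n_\alpha(1+\mu/\tau),
\end{eqnarray}
where $d_\pm=\tanh\frac{\epsilon+\omega/2}{2T}\pm
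\tanh\frac{\epsilon-\omega/2}{2T}$, and repeated indices are summed. The
lower left element of Eq.~(\ref{eil}) is the transposed equation
$L^Tz=2i\phi_q$. Thus $z=2i\phi_q\tilde\mu$, where $\tilde\mu$ is
defined by $\langle\tilde\mu y\rangle=\langle L^{-1}y\rangle$.

In Eq.~(\ref{dj}), $\delta f$ is multiplied by
$d_+-{\bf u}\cdot{\bf n}'\partial_\epsilon d_+$. The energy integrals
are $\int d_+d_-\,d\epsilon=0$ and
\begin{eqnarray}
&&\int d_-\partial_\epsilon d_+\,d\epsilon
=-\int d_+\partial_\epsilon d_-\,d\epsilon=4\Phi(\omega),\nonumber\\
&&\Phi(\omega)=\partial_\omega\left(\omega\coth\frac{\omega}{2T}\right).
\end{eqnarray}
Since the first integral vanishes, the dependence of $U$ on ${\bf E}$
does not affect the linear response. The correction to
$\sigma=(\sigma_{xx}+\sigma_{yy})/2$ is then
\begin{eqnarray}
\delta\sigma&=&-\frac{i e^2v^2\tau}{2}\int\frac{d\omega\,d^2q}{(2\pi)^3}
\,\Phi(\omega)\,{\rm tr}\,(\nu UB),\label{B}\\
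B&=&\big\langle\!\big\langle n_\alpha(\tilde\mu-\tilde\mu')
(\chi_\alpha+\chi_\alpha'-n_\alpha'\mu-n_\alpha\mu')
\big\rangle\!\big\rangle\nonumber\\
&=&\langle n_\alpha(\tilde\mu-\langle\tilde\mu\rangle)\chi_\alpha\rangle
+\langle n_\alpha\tilde\mu\rangle\langle\chi_\alpha+n_\alpha\mu\rangle
\nonumber\\
&&+\langle\tilde\mu\mu\rangle-\langle\tilde\mu\rangle\langle\mu\rangle .
\nonumber
\end{eqnarray}

To invert $L$ we introduce the matrices
\begin{eqnarray}
&&R=(s+1/\tau+i{\bf k}\cdot{\bf n}+ih)^{-1},\quad C=\langle R\rangle,
\nonumber\\
&&N_\alpha=\langle n_\alpha R\rangle,\quad\Gamma=(1-C/\tau)^{-1},
\nonumber\\
&&\delta R=R-C,\quad Q=1+\delta R/\tau .
\end{eqnarray}
Then $L^{-1}y=Ry+R\Gamma\langle Ry\rangle/\tau$. Consequently
$\mu=R\Gamma$, $\tilde\mu=\Gamma R$, and
$\chi_\alpha=(n_\alpha RQ+R\Gamma\langle n_\alpha RQ\rangle/\tau)\Gamma$.
The induced spin density, including its static part, is
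$-\nu(1-sC\Gamma)\phi_c$, so that
$\nu U=(\lambda^{-1}-sC\Gamma)^{-1}$. Substitution in Eq.~(\ref{B})
gives $B=\Gamma M\Gamma$ and our main result:
\begin{equation}
\delta\sigma=-G_0\int_0^\infty d\omega\,\Phi(\omega)\,
{\rm Im}\,J(-i\omega),
\label{main}
\end{equation}
\begin{equation}
J(s)=-\frac{\lambda\tau}{2}\int\frac{d^2k}{2\pi}\,
{\rm tr}\left[\frac{\Gamma}{1-(1/\tau+\lambda s)C}\,M\right],
\label{J}
\end{equation}
\begin{eqnarray}
M&=&2\langle\delta R^2\rangle
+\frac1\tau\langle\delta R\,R\,\delta R\rangle+N_\alpha N_\alpha
\nonumber\\
&&+\langle n_\alpha QR\rangle\,\Gamma\,\langle n_\alpha RQ\rangle .
\label{M}
\end{eqnarray}
This is the triplet correction. The singlet correction follows from the
same formulas with scalar $R$, $h=0$ and $\lambda=1$, and does not
depend on $\Omega$. The logarithmic divergence of $J$ at large $k$ is a
real constant and drops out of Eq.~(\ref{main}).

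For the fields (\ref{rashba}) the integrand is elementary. Since
$R^2=-\partial_sR$, the matrix $M$ is built from $C$, $N_\alpha$ and
their derivatives. To find these, expand $R$ in the projectors
$P_m({\bf n})$ on the eigenvalues $m\Omega$ of $h$, with $m=0,\pm1$. The
projectors are trigonometric polynomials. With $p=s+1/\tau+im\Omega$ and
$\varphi$ measured from ${\bf k}$, each harmonic gives
\begin{equation}
\left\langle\frac{e^{il\varphi}}{p+ik\cos\varphi}\right\rangle
=\frac{1}{\sqrt{p^2+k^2}}
\left(\frac{-ik}{p+\sqrt{p^2+k^2}}\right)^{|l|}.
\label{ang}
\end{equation}

We characterize the temperature dependence by the slope
$S=G_0^{-1}d\sigma/d\ln T$, which is negative for metallic-like
behavior. Equation~(\ref{main}) contributes
\begin{equation}
S=\int_0^\infty d\omega\,\rho(\omega)\,\omega\,{\rm Im}\,J(-i\omega),
\qquad\rho=\partial_\omega\Phi .
\label{slope}
\end{equation}
The weight $\rho$ is positive and has unit integral. Its first two
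moments are $2T$ and $2\pi^2T^2/3$.

Let us first consider holes, $\ell=3$, at small $T\tau$ and
$\Omega\tau$. We keep the first correction to the diffusion
approximation, because it is appreciable in the experiment. In this
calculation $\tau=1$ and $x=k^2/2$. The matrix $\langle h^2\rangle$ is
diagonal with entries
\begin{equation}
r=\frac{\tau}{\tau_s},\ \frac{\tau}{\tau_s},\ \frac{2\tau}{\tau_s};
\qquad\frac1{\tau_s}=\frac{\Omega^2\tau}{2}.
\end{equation}
We expand $R$ in $a={\bf k}\cdot{\bf n}+h$, treating $s$, $x$ and $r$ as
quantities of the same order. Odd powers of $a$ average to zero, and
\begin{eqnarray}
&&\langle a^2\rangle=x+r,\qquad
\langle a^4\rangle=\tfrac32x^2+6xr+\Omega^2r,\nonumber\\
&&\langle{\bf n}a\rangle=\tfrac12{\bf k},\qquad
\langle{\bf n}a^3\rangle={\bf k}\,(\tfrac34x+\tfrac32r).
\end{eqnarray}
Terms linear in $h$ have been omitted from $\langle a^4\rangle$ and
$\langle{\bf n}a^3\rangle$. They have no diagonal elements and do not
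enter the trace in this order. For $w=C^{-1}-1$ and $M$ we find
\begin{eqnarray}
w&=&w_0+x(1-s-4r)-x^2/2,\nonumber\\
w_0&=&(1-r)s+g,\qquad g=r(1+r-\Omega^2\tau^2),\nonumber\\
M&=&-\frac{2x}{w}(1+2w-6s-6x-12r)-\frac72x-3r .\qquad
\end{eqnarray}
The factor multiplying $M$ in Eq.~(\ref{J}) is
$(1+w)^2/[w(w-\lambda s)]$. We change to the variable $\xi=w-w_0$, for
which $x\,dx=\xi(1+2s+8r+3\xi/2)\,d\xi$, and obtain
\begin{equation}
J=\lambda\sum_r\int_0^\infty\!\frac{d\xi}{w-\lambda s}
\left[\frac{\xi(1+w_0/2)}{w^2}+\frac{5\xi+6r}{4w}\right].
\end{equation}
The region $k\sim1$ adds a real constant, and terms that affect $S$ only
in the second order. Combining the denominators with a Feynman parameter
$t$ gives, up to a constant,
\begin{eqnarray}
&&J=\lambda\sum_r\int_0^1dt\left[\frac{A}{cs+g}-\frac54\ln(cs+g)\right],
\label{Jd}\\
&&c=1-r-\lambda t,\quad
A=(1-t)\left(1-\frac{\lambda tg}{2c}\right)+\frac{3r}{2}.\nonumber
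\end{eqnarray}

The frequency integrals follow from two integrations by parts and
Binet's formula for the digamma function $\psi$:
\begin{eqnarray}
X(y)&=&\int_0^\infty\frac{\rho\,\omega\,d\omega}{2\pi T}
\arctan\frac{\omega}{2\pi Ty}=y^2\psi'(y)-y-\frac12,\nonumber\\
Y(y)&=&\int_0^\infty\frac{\rho\,\omega^2d\omega}{\omega^2+(2\pi Ty)^2}
=-\frac{dX}{dy}.
\label{XY}
\end{eqnarray}
With $y=g/(2\pi T\tau c)$, the triplet slope is
\begin{equation}
S_t=\lambda\sum_r\int_0^1dt\left[\frac Ac\,Y(y)
+\frac{5\pi}{2}\,T\tau\,X(y)\right].
\label{St}
\end{equation}
The error is of the second order in $T\tau$ and $\tau/\tau_s$, up to a
logarithm. Since $X$ and $Y$ vanish at large $y$, spin relaxation
suppresses both the logarithmic term and the term linear in $T\tau$.

Two checks are available. At $\Omega=0$ we have $Y=1$ and $X=1/2$, and
Eq.~(\ref{St}) gives the triplet and singlet slopes
\begin{equation}
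S_t=3K+\frac{15\pi}{4}\lambda T\tau,\qquad S_s=1+\frac{5\pi}{4}T\tau,
\label{zna}
\end{equation}
where $K=1-\ln(1+F_0^\sigma)/F_0^\sigma$. This is the ZNA result at
small $T\tau$. Next, take the diffusion approximation in the first order
in $\lambda$. The correction from one mode is then proportional to
$\ln T+\psi(1+y)+y\psi'(1+y)-\psi(1)$. Replacing the relaxation rate by
$i$ times a Zeeman energy $E_Z\gg T$ gives the known
magnetoconductivity\cite{LR} $\propto\ln(E_Z/1.3\,T)$. Our result
differs from the diffusion formula quoted in
Ref.~\onlinecite{Min11}.\cite{note}

We can now determine when the total correction is metallic-like. Let
$1/\tau_\phi=\eta T$, as observed in Ref.~\onlinecite{Min07}, and put
$\theta=T\tau_s$. In the diffusion approximation the sum of the
interference, singlet and triplet slopes is
\begin{eqnarray}
S&=&\tfrac12+W(\eta\theta)-D(\theta),\label{Stot}\\
W(b)&=&\frac{b}{1+b}+\frac{b}{2(2+b)},\nonumber\\
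D(\theta)&=&-\lambda\int_0^1dt\,\frac{1-t}{1-\lambda t}\,
[2Y(y)+Y(2y)],\nonumber
\end{eqnarray}
where now $y=[2\pi\theta(1-\lambda t)]^{-1}$. The function $W$ increases
strictly from $0$ to $3/2$. Because $\rho>0$, Eq.~(\ref{XY}) shows that
$Y$ decreases strictly from $1$ to $0$. Thus $D$ increases strictly from
$0$ to $-3K$ if $F_0^\sigma<0$, and $D\le0$ otherwise. Three cases
follow.

(i) If $-3K\le1/2$, that is $F_0^\sigma\ge-0.271$, then $S>0$ for all
$T$, $\tau_s$ and $\tau_\phi$.

(ii) If $1/2<-3K<2$, that is $-0.676<F_0^\sigma<-0.271$, then $S>0$ at
both small and large $\theta$. Metallic-like behavior occurs in between
if and only if
\begin{equation}
\eta<\eta_c(F_0^\sigma)=\max_{\theta:\,D(\theta)>1/2}
\frac{W^{-1}\big(D(\theta)-\frac12\big)}{\theta},
\label{crit}
\end{equation}
where $W^{-1}$ is the inverse function. The threshold $\eta_c$ is
positive and finite.

(iii) If $-3K>2$, then $S<0$ at large $\theta$. This is the familiar
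interaction-driven metallic behavior, which needs no
antilocalization.\cite{Fin}

The condition (\ref{crit}) does not contain $\tau_s$. In the diffusion
regime, faster spin relaxation moves a metallic-like interval to higher
temperatures but cannot create one.

\begin{table}[t]
\caption{Bounds on the terms of Eq.~(\ref{Stot}) for
$-0.405\le F_0^\sigma<0$ and $\eta\ge0.27$. They use $Y=0.272$, $0.484$,
$0.680$ and $0.820$ at $y=1/2$, $1/4$, $1/8$ and $1/16$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccc}
range of $y_*$ & $D$ is below & $\frac12+W$ is above\\
\colrule
$y_*\ge1/4$ & 0.36 & 0.50\\
$1/8\le y_*\le1/4$ & 0.53 & 0.61\\
$1/16\le y_*\le1/8$ & 0.66 & 0.71\\
$y_*\le1/16$ & 0.85 & 0.87\\
\end{tabular}
\end{ruledtabular}
\end{table}

All three parameter sets of Ref.~\onlinecite{Min07} belong to case (ii),
with $F_0^\sigma\ge-0.405$ and $\eta\ge0.27$. Put
$y_*=0.595/(2\pi\theta)$. Since $1-\lambda t\le1/(1+F_0^\sigma)$, we
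have $y\ge y_*$, and therefore $D\le0.282\,[2Y(y_*)+Y(2y_*)]$. Also
$\eta\theta\ge0.0255/y_*$. Monotonicity then gives the bounds of
Table~\ref{tab}, which cover all temperatures. In the diffusion
approximation these parameters give no metallic-like interval.

The first correction does not restore the metallic sign at the lowest
measured temperature. At zero gate voltage the reported values are
$\tau=0.73$~ps, $\tau_s=4.8$~ps, $T\tau_\phi=28$~ps\,K and
$F_0^\sigma=-0.39$. At $T=0.4$~K, Eqs.~(\ref{wal}), (\ref{zna}) and
(\ref{St}) give the interference, singlet and triplet slopes $-0.42$,
$1.15$ and $-0.40$. Their sum is $S\approx+0.3$, compared with $+0.4$
from Eq.~(\ref{Stot}). If spin relaxation is left out of the triplet
channel, as in Ref.~\onlinecite{Min07}, then $S_t=-1.09$ and
$S\approx-0.4$. These numbers are estimates, since $2\pi T\tau=0.24$ and
$\tau/\tau_s=0.15$. They indicate that the metallic sign calculated
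there at the lowest temperatures rests on the unsuppressed triplet term.

We turn to the ballistic regime, $\tau\to\infty$ at fixed $T$ and
$\Omega$, for either value of $\ell$. Equation~(\ref{J}) becomes
\begin{equation}
J=\lambda\tau\int\frac{d^2k}{2\pi}\,{\rm tr}\left[(1-\lambda sC)^{-1}
(\partial_sC+C^2-N_\alpha N_\alpha)\right].
\label{Jb}
\end{equation}
At $\Omega=0$ the last factor tends to $2/k^2$ for $k\gg s$. By scaling,
$J=-6\lambda\tau\ln s+{\rm const}$. Together with the singlet this gives
the ZNA law $\delta\sigma=2\pi G_0(1+3\lambda)T\tau$.

Let $\Delta J$ and $\Delta\sigma$ be the changes caused by the
splitting. We write
\begin{equation}
R=\int_0^\infty dt\,e^{-st-i{\bf k}\cdot{\bf n}t}\,O({\bf n},t),
\qquad O=e^{-ih({\bf n})t},
\end{equation}
where $O$ is the spin rotation along a straight segment. Integration
over ${\bf k}$ forces the segments to form a closed path. A closed path
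of one segment has zero length. For two segments ${\bf n}'=-{\bf n}$ and
$t'=t$, so that $OO'=1$. Therefore $\Delta J$ vanishes in the first
order in $\lambda$. This is the cancellation described in
Ref.~\onlinecite{Min07}. For the same reason the term
${\rm tr}\,C\partial_sC$ does not contribute to $\Delta J$.

The remaining second-order term contains triangles:
\begin{eqnarray}
\Delta J&=&-2\pi\lambda^2\tau s\int\prod_{j=1}^3
\left(\frac{d\varphi_j}{2\pi}\,dt_j\,e^{-st_j}\right)
\delta\Big(\sum_j{\bf n}_jt_j\Big)\nonumber\\
&&\times(1-{\bf n}_1\cdot{\bf n}_2)\,(3-{\rm tr}\,O_1O_2O_3).
\label{tri}
\end{eqnarray}
The trace of a nontrivial rotation is less than 3, and the fields
(\ref{rashba}) rotate the spin around a generic triangle. Thus
Eq.~(\ref{tri}) is strictly negative for $s>0$, and the cancellation
fails in the second order.

At $s\gg\Omega$ we have $\Delta J=O(\tau\Omega^2/s^2)$, since $\Delta J$
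is even in $\Omega$. At $s\ll\Omega$ it can be found to all orders in
$\lambda$. Every surviving term of Eq.~(\ref{Jb}) carries a factor $s$.
Contributions larger than $\tau s/\Omega$ can therefore come only from
the branch points of Eq.~(\ref{ang}), $k=0$ and $k=\Omega$. Near $k=0$
only the term with $m=0$ is singular. By scaling, this region gives a
constant, with corrections of order $\tau s/\Omega$ up to a logarithm.

Near $k=\Omega$ the terms with $m=+1$ and $m=-1$ are singular at
${\bf n}=-\hat{\bf k}$ and ${\bf n}=\hat{\bf k}$, respectively. Since
$h$ is odd, both involve the same rank-one projector
$P=P_{+1}(-\hat{\bf k})=P_{-1}(\hat{\bf k})$. For real $s$ and
$\kappa=k-\Omega$,
\begin{eqnarray}
&&C\simeq(\beta+\beta^*)P,\qquad
{\bf N}\simeq\hat{\bf k}\,(\beta^*-\beta)P,\nonumber\\
&&\beta=[2\Omega(\kappa+is)]^{-1/2},
\end{eqnarray}
so that $C^2-N_\alpha N_\alpha\simeq4|\beta|^2P$. In this region
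$sC\sim\sqrt{s/\Omega}$ is small. Only two terms of the series in
$\lambda sC$ contribute in the order $\sqrt{s/\Omega}$:
\begin{equation}
\tau\Omega\int d\kappa\left[4\lambda^2s|\beta|^2(\beta+\beta^*)
+\frac{\lambda^3s^2}{3}\,\partial_s(\beta+\beta^*)^3\right].
\end{equation}
The integral of $\beta^3$ vanishes by analyticity in the upper
half-plane. The substitution $\kappa=s\cot\alpha$ gives
$\int|\beta|^2(\beta+\beta^*)\,d\kappa=\pi/\sqrt{2s\Omega^3}$, and
$\int(\beta+\beta^*)^3d\kappa$ is three times this value. Hence
\begin{equation}
\Delta J\simeq{\rm const}+\frac{\pi\tau}{2\sqrt2}\,\lambda^2(8-\lambda)
\sqrt{\frac s\Omega}\,.
\label{sqrt}
\end{equation}

As shown below, $J$ is analytic at ${\rm Re}\,s>0$. We integrate
Eq.~(\ref{main}) by parts and close the contour to get
\begin{equation}
\Delta\sigma=2\pi TG_0\sum_{j\ge1}(s\,\partial_s\Delta J)_{s=2\pi Tj}.
\label{mats}
\end{equation}
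At $T\gg\Omega$ this is $O(G_0\tau\Omega^2/T)$, and the ZNA law is
recovered. At $T\to0$ it tends to $-G_0\int_0^\infty\Delta J\,ds$. This
shift is proportional to $G_0\Omega\tau$, and by Eq.~(\ref{tri}) it is
positive for small $\lambda$.

The approach to the limit is fixed by Eq.~(\ref{sqrt}). By the
Euler--Maclaurin formula, a term $s^{1/2}$ in the summand makes
$2\pi T\sum_j$ exceed the integral by $\zeta(-\frac12)(2\pi T)^{3/2}$,
where $\zeta(-\frac12)=-\zeta(\frac32)/4\pi$. Up to a constant, the
whole interaction correction at $1/\tau\ll T\ll\Omega$ is therefore
\begin{equation}
\frac{\delta\sigma}{2\pi G_0T\tau}=1+3\lambda
-\frac{\sqrt\pi\,\zeta(\frac32)}{16}\,\lambda^2(8-\lambda)
\sqrt{\frac T\Omega}\,.
\label{T32}
\end{equation}
The omitted terms are of order $T/\Omega$ and $1/T\tau$, up to
logarithms. The $T^{3/2}$ term is the same for linear and cubic
splitting, and it is metallic-like for either sign of $F_0^\sigma$. For
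$F_0^\sigma=-0.34$ the right-hand side is $-0.55-0.65\sqrt{T/\Omega}$.
At $F_0^\sigma=-1/4$ the linear term vanishes, and $T^{3/2}$ is the
leading ballistic dependence.

Finally, consider $T\to0$ at an arbitrary fixed $\Omega\tau\ne0$.
Suppose that the denominator in Eq.~(\ref{J}) has a null vector $y_0$ at
some ${\rm Re}\,s\ge0$. Then $y=Ry_0$ satisfies
$Ly=\lambda s\langle y\rangle$. The real part of the scalar product with
$y$ gives
\begin{equation}
{\rm Re}\,s\,\big(\langle|y|^2\rangle-\lambda|\langle y\rangle|^2\big)
+\frac1\tau\big\langle|y-\langle y\rangle|^2\big\rangle=0 .
\end{equation}
Since $\lambda<1$, this excludes ${\rm Re}\,s>0$. At ${\rm Re}\,s=0$ it
forces $y$ to be independent of ${\bf n}$. Then $y$ is a common
eigenvector of all $h({\bf n})$, which is impossible because the vectors
(\ref{rashba}) are not collinear. The same argument with $\lambda=0$
shows that $\Gamma$ is regular.

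At large $k$, Eq.~(\ref{ang}) shows that $C\to0$ and that the $s$
derivative of the integrand in Eq.~(\ref{J}) is $O(k^{-3})$. Thus the
triplet function $J$ is analytic in the closed right half-plane,
including $s=0$, and Eq.~(\ref{slope}) gives
\begin{equation}
S_t=-\frac{2\pi^2}{3}\,T^2\,\partial_sJ(0)+O(T^4).
\end{equation}
The triplet correction has neither a logarithmic nor a linear term at
$T\to0$. For $\tau_\phi\propto1/T$ the total slope tends to
$1-\frac12=\frac12$. The insulating-like limit anticipated in
Ref.~\onlinecite{Min07} therefore holds for every nonzero $\Omega\tau$.

In conclusion, we have extended the ZNA theory of the conductivity to an
arbitrary ratio of the spin-orbit splitting to $T$ and $1/\tau$. For
holes in the diffusion regime, antilocalization leads to metallic-like
behavior only with the help of the triplet interaction, and
Eq.~(\ref{crit}) states exactly when. In the ballistic regime the
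splitting adds the metallic-like $T^{3/2}$ term of Eq.~(\ref{T32}). The
theory does not explain the metallic-like slope measured in
Ref.~\onlinecite{Min07} at the lowest temperatures. With the reported
parameters, those data call for a triplet contribution that survives
spin relaxation, as do the data of Ref.~\onlinecite{Min11}. The origin
of this discrepancy remains open.

\begin{thebibliography}{99}
\bibitem{note} Equation (6) of Ref.~\onlinecite{Min11}, credited there
to I.~V. Gornyi, is a Matsubara sum for three equal relaxation rates. In
terms of the diffusion limit of our Eq.~(\ref{Jd}), its summand is
$-J-\partial_s(sJ)$, whereas Eq.~(\ref{main}) leads to
$-J+\partial_s(sJ)$. The two agree in the absence of spin relaxation.
Only the second passes the Zeeman check in the text.
\end{thebibliography}

\end{document}
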